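\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Rp{\mathbb R^n_+}
\def\na{\nabla}
\def\pa{\partial}
\def\lam{\lambda}
\def\om{\omega}

\title{Sharp Gagliardo--Nirenberg trace inequalities and their optimal functions via one-dimensional transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the sharp Gagliardo--Nirenberg trace inequalities on the half space, of Nguyen's dual principle, and of the classification of the optimal functions, for an arbitrary norm and including the Sobolev endpoint. We use the Knothe map, for which integration by parts takes place along lines and is an identity for Sobolev functions. The optimal functions are identified by changing the coordinates of this map and comparing one-dimensional marginals. No optimal transport theory, elliptic regularity or smoothing of the functions is needed. The affine versions follow as a corollary.
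\end{abstract}

\section{Introduction}

Fix a norm $\|\cdot\|$ on $\R^n$, $n\ge 2$, with dual norm $\|\xi\|_*=\sup_{\|y\|\le1}\xi\cdot y$. We write points as $z=(x,t)\in\R^{n-1}\times\R$, with the normal variable last, and put $\Rp=\{t>0\}$ and $e=(0,\dots,0,1)$. The parameters satisfy $a\ge n>p>1$, and
\[
q=\frac p{p-1},\qquad r=\frac{p(a-1)}{a-p},\qquad s=\frac{ap}{a-p},\qquad \kappa=\frac{a-p}{p-1}.
\]
These exponents obey $r<s\le \frac{np}{n-p}$ and
\begin{equation}\label{eq:exp}
\kappa r=q(a-1)>n,\qquad \kappa s=qa,\qquad s=(r-1)q=r+\frac sa,\qquad \frac rp=1+\frac1\kappa .
\end{equation}
We denote by $\|f\|_r$ the norm of $L^r(\Rp)$, and by $\mathcal D^{p,r}(\Rp)$ the space of real functions $f\in L^r(\Rp)$ with $\na f\in L^p(\Rp)$. Bolley, Cordero-Erausquin, Fujita, Gentil and Guillin \cite{BCFGG} discovered the sharp trace inequality
\begin{equation}\label{eq:GN}
\|f\|_{L^r(\pa\Rp)}\le D\Big(\int_{\Rp}\|\na f\|_*^p\,dz\Big)^{\frac\theta p}\|f\|_r^{1-\theta},\qquad \theta=\frac{a-p}{p(a-n)+n-p}.
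\end{equation}
The value of $\theta$ makes it invariant under dilations. The constant is the one given by the function $h_p(z)=\|z+e\|^{-\kappa}$, namely
\begin{equation}\label{eq:D}
D=\kappa^{-\theta}(\kappa r-n)^{\frac1r}A^{-\frac\theta{\kappa r}},\qquad A=\int_{\Rp}h_p^r\,dz .
\end{equation}
For $a=n$ this is the Sobolev trace inequality of Nazaret \cite{Naz}, whose equality cases were treated by Maggi and Neumayer \cite{MN}.

The proof in \cite{BCFGG} differentiates an extended Borell--Brascamp--Lieb inequality, and Zugmeyer \cite{Zug} carried it over to convex cones. Nguyen \cite{Ng} proved \eqref{eq:GN} directly by the method of Cordero-Erausquin, Nazaret and Villani \cite{CNV}, together with a dual principle, and found all optimal functions. Recently Zhou, Zhang and Zou \cite{ZZZ} classified the optimal functions on convex cones. Both classifications use the Brenier map and the Monge--Amp\`ere equation for its Aleksandrov Hessian. Both need several successive approximations to integrate by parts up to the boundary, and must then exclude a singular part of the Hessian. In \cite{ZZZ} the positivity of optimal functions comes from the Harnack inequality for quasiminima.

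Our purpose is to prove the two main theorems of \cite{Ng} without any of these tools. To state them, put
\begin{align*}
\Phi(g)&=a\int_{\Rp}|g|^r\,dz-(a-1)\int_{\Rp}\|z+e\|^q|g|^s\,dz\ \in[-\infty,\infty),\\
\Psi(f)&=(a-n)\int_{\Rp}|f|^r\,dz+\frac{(a-1)(p-1)^{p-1}}{(a-p)^p}\int_{\Rp}\|\na f\|_*^p\,dz-\int_{\pa\Rp}|f|^r\,dx .
\end{align*}

\begin{theorem}\label{thm1}
If $f,g\in\mathcal D^{p,r}(\Rp)$ and $\|f\|_s=\|g\|_s=\|h_p\|_s$, then $\Phi(g)\le\Psi(f)$, and the two sides agree for $f=g=h_p$. Hence
\[
\sup_{\|g\|_s=\|h_p\|_s}\Phi(g)=\inf_{\|f\|_s=\|h_p\|_s}\Psi(f),
\]
and $h_p$ solves both problems. Moreover, \eqref{eq:GN} holds on $\mathcal D^{p,r}(\Rp)$, with equality for $h_p$.
\end{theorem}

In \cite[Theorem 1.1]{Ng} the hypothesis is printed with $L^p$ norms. This is a misprint for the $L^s$ norms, which appear in the proof and in the dual principle there.

\begin{theorem}\label{thm2}
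Equality holds in \eqref{eq:GN} for $f\in\mathcal D^{p,r}(\Rp)$ exactly when $f(x,t)=c\,h_p(\delta(x-x_0,t))$ with $c\in\R$, $\delta>0$ and $x_0\in\R^{n-1}$.
\end{theorem}

We keep the chain of estimates of \cite{CNV,Naz,Ng}, but apply it to the triangular map of Knothe \cite{Kn} and Rosenblatt \cite{Ro}. The use of this map in such a chain goes back to Gromov's proof of the isoperimetric inequality \cite{Gr}. In that setting, equality cases were obtained from Gromov's argument by Brothers and Morgan \cite{BM}, and the idea of repeating it in all directions is discussed in the introduction of \cite{FMP}.

Two observations make the triangular map efficient here. First, each component is monotone and absolutely continuous along its own axis. When $t$ is the last coordinate, the trace therefore appears as the endpoint term of an integral in one variable. Second, for an optimal function the diagonal derivatives of the map share a common value, which can be expressed through $f$ and $\na f$ alone. This value depends only on the first coordinate, and the first coordinate can be chosen almost arbitrarily, so it is constant. The Cram\'er--Wold argument \cite{CW} then identifies $f$. The cases $a>n$ and $a=n$ are handled together.

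Let us recall monotone transport on the line. Let $(I,I')$ be either $(\R,\R)$ or $((0,\infty),(1,\infty))$. Let $\rho$ be a probability density on $I$, and let $\sigma$ be a probability density on $I'$ which is continuous and positive on the closure of $I'$. Denote their distribution functions by $R$ and $S$, and set
\begin{equation}\label{eq:tau}
\tau=S^{-1}\circ R:I\to[-\infty,\infty],\qquad J=\{0<R<1\}.
\end{equation}
The open interval $J$ carries $\rho$, and $\tau$ maps $J$ into $I'$ and pushes $\rho$ forward to $\sigma$. Since $S^{-1}$ is $C^1$ on $(0,1)$, the map $\tau$ is locally absolutely continuous on $J$, with $\tau'=\rho/\sigma(\tau)$ a.e.

About Sobolev functions we use only textbook facts: the chain rule, absolute continuity on almost every line, the vanishing of the gradient a.e.\ on a level set, and the Sobolev embedding with any constant. The embedding gives $\mathcal D^{p,r}(\Rp)\subset L^r\cap L^{np/(n-p)}\subset L^s$. Since $(r-1)q=s$, H\"older's inequality then shows that $|f|^r\in W^{1,1}(\Rp)$ for $f\in\mathcal D^{p,r}(\Rp)$.

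The affine inequality \cite[Theorem 1.3]{Ng} is an application of the two theorems, and we include it for completeness. Put $m=n-1$, $\om_k=\pi^{k/2}/\Gamma(1+\frac k2)$ and $\gamma=m/(\kappa r)\in(0,1)$. For $f\ne0$ let $B_f=\{\xi\in\R^m:\|\xi\cdot\na_xf\|_p\le1\}$, with volume $|B_f|$. The affine energy of \cite{Ng} can be written as $\mathcal A_p^p=(\mathcal E_p^p/\gamma)^\gamma(\mathcal N_p^p/(1-\gamma))^{1-\gamma}$, where
\[
\mathcal E_p(f)^p=\frac{m\,\om_m\om_{p-1}}{2\om_{m+p-2}}\Big(\frac{\om_m}{|B_f|}\Big)^{\frac pm},\qquad
\mathcal N_p(f)=\inf_{b\in\R^m}\|\pa_tf+b\cdot\na_xf\|_p .
\]

\begin{theorem}\label{thm3}
Let $D$ and $h_p=(|x|^q+(1+t)^q)^{-(a-p)/p}$ correspond to the norm $(|x|^q+|t|^q)^{1/q}$. Every nonzero $f\in\mathcal D^{p,r}(\Rp)$ satisfies
\begin{equation}\label{eq:aff}
\|f\|_{L^r(\pa\Rp)}\le D\,\mathcal A_p(f)^\theta\|f\|_r^{1-\theta}.
\end{equation}
Equality holds exactly when $f(x,t)=c\,h_p(M(x-x_0,t))$ with $c\neq0$, $x_0\in\R^{n-1}$ and $M\in{\rm GL}_n$ such that $M\Rp=\Rp$.
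\end{theorem}

Sections 2 and 3 contain the proofs of Theorems \ref{thm1} and \ref{thm2}. Section 4 deduces Theorem \ref{thm3} along the known route \cite{HJM,DHJM,Ng} and is not used elsewhere.

\section{Proof of Theorem \ref{thm1}}

Call a system of linear coordinates $(z_1,\dots,z_n)$ on $\R^n$ \emph{admissible} if $z_n=t$. Every linear form that is not a multiple of $t$ is the first coordinate of such a system. One system suffices in this section, and all of them will be used in the next.

\begin{lemma}\label{lem:knothe}
Fix admissible coordinates. Let $F\ge0$ be a Borel function on $\Rp$, and let $G$ be a positive multiple of $\|y\|^{-qa}$ on $\Rp+e$, with $\int F=\int G$. There are a map $T$ with values in $\Rp+e$ and functions $\lam_1,\dots,\lam_n\ge0$, all measurable and defined a.e.\ on $P=\{F>0\}$, with the following properties.
\begin{enumerate}
\item[\rm(i)] $T$ pushes $F\,dz$ forward to $G\,dy$, and $F=G(T)\lam_1\cdots\lam_n$ a.e.\ on $P$.
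\item[\rm(ii)] $T_1$ and $\lam_1$ depend only on $z_1$. If $F>0$ a.e., then $T_1$ is locally absolutely continuous on $\R$, with derivative $\lam_1$.
\item[\rm(iii)] If $0\le\phi\in W^{1,1}(\Rp)$ vanishes outside $P$ and $\int_P\|\na\phi\|_*\|T\|\,dz<\infty$, then
\[
\int_P\phi\,(\lam_1+\dots+\lam_n)\,dz+\int_{\pa\Rp}\phi\,dx=-\int_P\na\phi\cdot T\,dz .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
An admissible change of coordinates preserves $\Rp$, $\Rp+e$ and the pairing $\na\phi\cdot T$, and multiplies $dz$ and $dx$ by the same constant. So we may work in the standard coordinates.

Let $F_k(z_1,\dots,z_k)$ and $G_k(y_1,\dots,y_k)$ be the integrals of $F$ and $G$ over the last $n-k$ variables. Thus $F_0=G_0$, $F_n=F$ and $G_n=G$. Each $G_k$ is positive and continuous, by dominated convergence, because $qa>n$.

Suppose that $T'=(T_1,\dots,T_{k-1})$ has been defined as a function of $z'=(z_1,\dots,z_{k-1})$ and pushes $F_{k-1}$ forward to $G_{k-1}$. For $F_{k-1}$-almost every $z'$ we have $0<F_{k-1}(z')<\infty$. We then let $T_k(z',\cdot)$ be the map \eqref{eq:tau} for the densities
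\[
\rho=\frac{F_k(z',\cdot)}{F_{k-1}(z')},\qquad \sigma=\frac{G_k(T'(z'),\cdot)}{G_{k-1}(T'(z'))},
\]
and put $\lam_k=\rho(z_k)/\sigma(T_k)$ for $z_k\in J$. These functions are jointly measurable, since $R$ and $S$ are. By Fubini's theorem, $z_k\in J$ for a.e.\ $z\in P$, and $(T',T_k)$ pushes $F_k$ forward to $G_k$. After $n$ steps the product of the $\lam_k$ telescopes, which gives (i). Property (ii) is the step $k=1$, in which $J=\R$ if $F>0$ a.e.

For (iii) we begin on the line, in the setting of \eqref{eq:tau}. Let $0\le\varphi\in W^{1,1}(I)$ vanish a.e.\ outside $J$, and assume $\varphi'\tau\in L^1(J)$. We claim that
\begin{equation}\label{eq:line}
\int_J\varphi\,\tau'+\beta=-\int_J\varphi'\tau,\qquad
\beta=\begin{cases}0&\text{if }I=\R,\\ \varphi(0)&\text{if }I=(0,\infty).\end{cases}
\end{equation}
For $N>1$, the truncation $\tau_N=\max\{-N,\min\{\tau,N\}\}$ is a Lipschitz function of $R$. It is therefore bounded and absolutely continuous on all of $I$, and $\tau_N(0)=1$ when $I=(0,\infty)$. As $\varphi$ tends to $0$ at infinity, ordinary integration by parts gives \eqref{eq:line} with $\tau_N$ in place of $\tau$. On $J$ we have $\tau_N'=\tau'1_{\{|\tau|<N\}}$ a.e.\ and $|\tau_N|\le|\tau|$. Letting $N\to\infty$, by monotone convergence on the left and dominated convergence on the right, proves the claim.

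Now fix $k$. On almost every line parallel to the $k$-th axis, $\phi$ restricts to a function in $W^{1,1}(I)$, and one of two things happens. Either $P$ meets the line in a null set, so that $\phi$ vanishes on it; or $T_k$ is one of the maps $\tau$ above, $J$ contains almost all points of $P$ on the line, and \eqref{eq:line} applies. Since $\phi$ and $\na\phi$ vanish a.e.\ outside $P$, integration over these lines gives
\[
\int_P\phi\,\lam_k\,dz+\delta_{kn}\int_{\pa\Rp}\phi\,dx=-\int_P\pa_k\phi\;T_k\,dz .
\]
Summing over $k$ yields (iii).
\end{proof}

For $f\in\mathcal D^{p,r}(\Rp)$ we abbreviate
\[
X=\int_{\pa\Rp}|f|^r\,dx,\qquad Y=\int_{\Rp}|f|^r\,dz,\qquad Z=\kappa^{-p}\int_{\Rp}\|\na f\|_*^p\,dz,\qquad \mu=\frac{\|f\|_s^s}{\|h_p\|_s^s}.
\]
None of these changes when $f$ is replaced by $|f|$. For $f=h_p$ they are
\begin{equation}\label{eq:h}
X=(\kappa r-n)A,\qquad Y=Z=A,\qquad\mu=1 .
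\end{equation}
Indeed, the gradient of a norm has dual norm $1$ a.e., so $\|\na h_p\|_*^p=\kappa^ph_p^r$. The value of $X$ follows by integrating ${\rm div}\,(h_p^r\,(z+e))=(n-\kappa r)h_p^r$; there is no flux at infinity because $\kappa r>n$.

\begin{lemma}\label{lem:key}
Every nonzero $f\in\mathcal D^{p,r}(\Rp)$ satisfies
\begin{equation}\label{eq:key}
X+a\mu^{1-\frac1a}A\le(a-n)Y+q(a-1)(\mu A)^{\frac1q}Z^{\frac1p}.
\end{equation}
\end{lemma}

\begin{proof}
Assume $f\ge0$, and apply Lemma \ref{lem:knothe} to $F=f^s$ and $G=\mu\|y\|^{-qa}$. By (i) and \eqref{eq:exp},
\begin{equation}\label{eq:jac}
\|T\|^qf^s=\mu^{\frac1a}(\lam_1\cdots\lam_n)^{\frac1a}f^r\quad\text{a.e.\ on }P,\qquad\int_P\|T\|^qf^s\,dz=\mu A .
\end{equation}
The arithmetic--geometric mean inequality, with weight $1/a$ on each $\lam_k$ and weight $1-n/a$ on the number $1$, gives
\begin{equation}\label{eq:AG}
a\mu^{1-\frac1a}A=\int_Pa(\lam_1\cdots\lam_n)^{\frac1a}f^r\,dz\le(a-n)Y+\int_P(\lam_1+\dots+\lam_n)f^r\,dz .
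\end{equation}
Since $(r-1)q=s$, H\"older's inequality gives
\begin{equation}\label{eq:Holder}
\int_P\|\na(f^r)\|_*\|T\|\,dz=r\int_P\|\na f\|_*\,\|T\|f^{r-1}\,dz\le \kappa r\,Z^{\frac1p}(\mu A)^{\frac1q}.
\end{equation}
Hence (iii) applies to $\phi=f^r$. It bounds the last integral in \eqref{eq:AG} by the right side of \eqref{eq:Holder} minus $X$. As $\kappa r=q(a-1)$, this is \eqref{eq:key}.
\end{proof}

We turn to the dual principle. If $\mu=1$, then \eqref{eq:key} and Young's inequality $qA^{1/q}Z^{1/p}\le A+Z/(p-1)$ show that
\[
A\le(a-n)Y+\frac{a-1}{p-1}Z-X=\Psi(f).
\]
The bound $\Phi(g)\le A$ is the integral of the pointwise inequality
\[
a|g|^r=a\big(\|z+e\|^q|g|^s\big)^{1-\frac1a}\big(h_p^r\big)^{\frac1a}\le(a-1)\|z+e\|^q|g|^s+h_p^r .
\]
Finally, $\Phi(h_p)=A=\Psi(h_p)$, by $\|z+e\|^qh_p^s=h_p^r$ and \eqref{eq:h}.

It remains to prove \eqref{eq:GN}. Let $f\ne0$, so that $Y,Z>0$. Passing to $cf(\delta\,\cdot)$, with $c,\delta>0$, does not change the ratio of the two sides of \eqref{eq:GN}. It multiplies $Y$ by $c^r\delta^{-n}$ and $Z$ by $c^p\delta^{p-n}$. Since $r(n-p)\ne np$, these two factors can be prescribed independently, and we may assume
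\begin{equation}\label{eq:norm}
Y=Z=A .
\end{equation}
By \eqref{eq:D}, inequality \eqref{eq:GN} now reads $X\le(\kappa r-n)A$, while \eqref{eq:key} reads
\begin{equation}\label{eq:mu}
X/A\le a-n+q(a-1)\mu^{\frac1q}-a\mu^{1-\frac1a}.
\end{equation}
The derivative of the right side in $\mu$ is $(a-1)(\mu^{-1/p}-\mu^{-1/a})$. As $p<a$, the right side has a strict global maximum at $\mu=1$, where it equals $\kappa r-n$. This proves \eqref{eq:GN}, and \eqref{eq:h} shows that $h_p$ gives equality.\qed

\section{Proof of Theorem \ref{thm2}}

The functions in the statement are optimal, by the invariances of \eqref{eq:GN}. Conversely, let $f\ne0$ be optimal and normalized by \eqref{eq:norm}. Put $u=|f|$ and $P=\{u>0\}$. By \eqref{eq:mu}, we have $\mu=1$ and equality in \eqref{eq:key}. This statement does not involve coordinates. Therefore \eqref{eq:AG} and \eqref{eq:Holder} are equalities for $u$ in \emph{every} admissible system.

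Equality in \eqref{eq:AG} gives $\lam_1=\dots=\lam_n$ a.e.\ on $P$. Equality in \eqref{eq:Holder} makes $\|\na u\|_*^p$ proportional to $\|T\|^qu^s$ on $P$, and the factor is $\kappa^p$ because $Z=A$. Combining these facts with \eqref{eq:jac}, we obtain
\begin{equation}\label{eq:Lambda}
\Lambda(z):=\frac{\|\na u(z)\|_*^p}{\kappa^pu(z)^r}=\lam_1(z_1)^{\frac na}\qquad\text{for a.e.\ }z\in P .
\end{equation}
The left side is the same in all admissible systems.

\medskip
\emph{Step 1: $\Lambda=1$ a.e.\ on $P$.} Let $w\in\R^n\setminus\pa\Rp$. Since $n\ge2$, some nonzero linear form vanishes at $w$. It is not a multiple of $t$, so it can serve as $z_1$. Then \eqref{eq:Lambda} gives $\Lambda(z+w)=\Lambda(z)$ for a.e.\ $z\in P\cap(P-w)$. By Fubini's theorem in $(z,w)$, we have $\Lambda(z)=\Lambda(z')$ for a.e.\ $(z,z')\in P\times P$. Thus $\Lambda$ is constant, and the constant is $Z/Y=1$.

\medskip
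\emph{Step 2: $u>0$ a.e., and $f=\pm u$.} By Step 1 and \eqref{eq:exp}, $\|\na u\|_*=\kappa u^{1+1/\kappa}$ a.e.\ in $\Rp$. For $\varepsilon>0$ the gradient of $(u+\varepsilon)^{-1/\kappa}$ thus has dual norm at most $1$, so this function is $1$-Lipschitz on the convex set $\Rp$. Letting $\varepsilon\to0$, we get
\[
u(z)^{-1/\kappa}\le u(z')^{-1/\kappa}+\|z-z'\|\qquad\text{for a.e.\ }(z,z')\in\Rp\times P .
\]
Hence $u$ has a positive essential lower bound on each bounded subset of $\Rp$. It follows that $f/|f|$ belongs to $W^{1,1}_{\rm loc}(\Rp)$. It takes only the values $\pm1$, so it is constant.

\medskip
\emph{Step 3: $u$ is a translate of $h_p$.} Extend $u$ and $h_p$ by zero to $\R^n$. Let $\ell$ be a linear form that is not a multiple of $t$, and take $z_1=\ell$. By \eqref{eq:Lambda} and the first two steps, $\lam_1=1$ a.e.\ on $\R$. Lemma \ref{lem:knothe}(ii) then gives $T_1=z_1+{\rm const}$. Now $T$ pushes $u^s\,dz$ forward to a translate of $h_p^s\,dz$. Therefore the images of $u^s\,dz$ and $h_p^s\,dz$ under $\ell$ are translates of each other.

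The measure $h_p^s\,dz$ has a finite first moment, because $\|z+e\|^qh_p^s=h_p^r$ is integrable. Taking $n$ independent forms $\ell$, we see that $u^s\,dz$ has one too. Choose $z_0\in\R^n$ so that $u^s$ and $h_p^s(\cdot-z_0)$ have the same barycenter. Their images under each $\ell$ as above are translates with the same mean, so they coincide. The Fourier transforms of $u^s$ and $h_p^s(\cdot-z_0)$ thus agree outside the line $\R e$, and hence everywhere by continuity. We conclude that $u=h_p(\cdot-z_0)$ a.e.\ in $\R^n$.

Comparing the sets where the two sides are positive gives $\Rp=\Rp+z_0$, that is, $z_0=(x_0,0)$. So $f(x,t)=\pm h_p(x-x_0,t)$, and undoing the normalization \eqref{eq:norm} completes the proof.\qed

\section{The affine inequalities: Proof of Theorem \ref{thm3}}

We use the $L_p$ Busemann--Petty centroid inequality of Lutwak, Yang and Zhang \cite{LYZ}. For a symmetric convex body $B\subset\R^m$, let $\Gamma_pB$ be the body with support function
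\[
\xi\mapsto\Big(\frac{\om_2\om_m\om_{p-1}}{\om_{m+p}|B|}\int_B|\xi\cdot y|^p\,dy\Big)^{\frac1p}.
\]
Then $|\Gamma_pB|\ge|B|$. Equality holds if and only if $B$ is an ellipsoid, in which case $\Gamma_pB=B$. (For $m=1$ this is trivial.)

No directional derivative of a nonzero $f\in\mathcal D^{p,r}(\Rp)$ vanishes identically. So $B_f$ is a symmetric convex body, and the infimum $\mathcal N_p(f)$ is positive and attained. Let $K$ be the dilate of $\Gamma_pB_f$ of volume $\om_m$, with gauge $\|\cdot\|_K$ and support function $\|\cdot\|_{K^\circ}$. We have $\int_{B_f}\|y\cdot\na_xf\|_p^p\,dy=\frac m{m+p}|B_f|$ and $(m+p)\om_{m+p}=2\om_2\om_{m+p-2}$. Fubini's theorem therefore gives
\begin{equation}\label{eq:BP}
\int_{\Rp}\|\na_xf\|_{K^\circ}^p\,dz=\Big(\frac{|B_f|}{|\Gamma_pB_f|}\Big)^{\frac pm}\mathcal E_p(f)^p\le\mathcal E_p(f)^p .
\end{equation}

A linear automorphism of $\Rp$ has the form $M(x,t)=(Lx+tb,\delta t)$ with $\delta>0$. Put $d=|\det L|$. Passing to $f\circ M$ multiplies $X$, $Y$, $\mathcal E_p^p$ and $\mathcal N_p^p$ by
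\[
d^{-1},\qquad (d\delta)^{-1},\qquad d^{p/m}(d\delta)^{-1},\qquad \delta^p(d\delta)^{-1},
\]
respectively. It therefore multiplies both sides of \eqref{eq:aff} by $d^{-1/r}$. After a shear and a dilation in $t$, we may assume that $\mathcal N_p(f)=\|\pa_tf\|_p$ and $\mathcal E_p(f)^p/\gamma=\mathcal N_p(f)^p/(1-\gamma)$. Then
\[
\mathcal A_p(f)^p=\mathcal E_p(f)^p+\|\pa_tf\|_p^p\ge\int_{\Rp}\big(\|\na_xf\|_{K^\circ}^p+|\pa_tf|^p\big)\,dz .
\]
Apply \eqref{eq:GN} with the norm $(\|x\|_K^q+|t|^q)^{1/q}$. The number $A$, and hence $D$, depends on $K$ only through $|K|=\om_m$, so we obtain \eqref{eq:aff}.

If equality holds, then \eqref{eq:BP} is an equality and $K$ is an ellipsoid, and Theorem \ref{thm2} shows that $f$ has the stated form. Conversely, for $f=h_p$ the body $K$ is the Euclidean unit ball and \eqref{eq:BP} is an equality. The arithmetic--geometric mean inequality then gives
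\[
\mathcal A_p(h_p)^p\le\mathcal E_p(h_p)^p+\|\pa_th_p\|_p^p=\int_{\Rp}\big(|\na_xh_p|^p+|\pa_th_p|^p\big)\,dz .
\]
Since $h_p$ is optimal in \eqref{eq:GN}, it is optimal in \eqref{eq:aff}. By invariance, so are all the functions in the statement.\qed

\end{document}
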